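\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lu}{\mathbf{L^1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Autonomous Vehicles in Two-Phase Traffic:\\ Well-Posedness with Measurable Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
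We study the PDE-ODE model of Garavello and Marcellini, in which an autonomous vehicle (AV) acts as a moving flux constraint on a Two-Phase traffic flow. Existence was known for data and controls of bounded variation. We prove that entropy solutions exist for all measurable data and controls, with no sign condition on the first characteristic speed. Suppose moreover that, initially, the traffic speed has bounded variation ahead of the AV and the drivers' maximal speed has bounded variation behind it. Then the solution is unique for every measurable control, and the AV trajectory and the integrated densities are Lipschitz functions of the data and of the control, uniformly in time. Uniqueness can fail if either of the two conditions is dropped.

\medskip
\noindent\textit{Mathematics Subject Classification:} 35L65, 35F21, 90B20
\end{abstract}

\section{Introduction}

We study the following model for the interaction between road traffic and an autonomous vehicle (AV), introduced by Garavello and Marcellini~\cite{GM}:
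\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\partial_t\rho+\partial_x\big(\rho\,v(\rho,w)\big)=0\\
\partial_t(\rho w)+\partial_x\big(\rho w\,v(\rho,w)\big)=0\\[1mm]
\dot y(t)=\min\big\{u(t),\,v(\rho,w)(t,y(t)+)\big\}\\[1mm]
\rho\,\big(v(\rho,w)-\dot y(t)\big)\le F_\alpha(w,\dot y(t))\quad\text{at }x=y(t),
\end{array}\right.
\end{equation}
with initial conditions
\begin{equation}\label{eq:ic}
(\rho,w)(0,\cdot)=(\rho_0,w_0),\qquad y(0)=y_0 .
\end{equation}
The first two equations form the Two-Phase model of~\cite{CMR}. The unknown $\rho\in[0,R]$ is the density, $w\in[w_{\min},w_{\max}]$ is the maximal speed of each driver, and $v=\min\{V_{\max},w\psi(\rho)\}$. The AV is located at $y(t)$, tries to travel at the speed $u(t)\in[0,V_{\max}]$, and can be overtaken by at most $F_\alpha$ cars per unit time.

The main result of~\cite{GM}, Theorem~3.1 there, gives a global solution when $\rho_0$, $w_0$, $u$ have bounded variation and the waves of the first family have negative speed. It does not address uniqueness. Here we ask whether the problem is well posed for all measurable data and controls. Writing $v_0=v(\rho_0,w_0)$, we obtain the following answer.
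\begin{itemize}
\item An entropy solution always exists. The sign condition on the waves is not needed, nor is the monotonicity of $F_\alpha$ in $w$.
\item The solution is unique and Lipschitz stable, for every measurable control, if $v_0$ has bounded variation ahead of $y_0$ and $w_0$ has bounded variation behind $y_0$. This covers all the data of~\cite{GM}, vacuum included.
\item Neither of these two conditions can be removed.
\end{itemize}

The proof does not use wave-front tracking. We show that \eqref{eq:model} is equivalent to a planar problem for the position of the AV and the number of cars that have overtaken it. This pair is reflected at two obstacles which depend on the initial datum alone. We solve the planar problem by penalization and prove its stability in a weighted maximum norm.

Moving constraints for scalar conservation laws were studied in~\cite{DG}, and in~\cite{GGLP} for $\BV$ controls. Liard and Piccoli~\cite{LP} proved $\Lu$ stability in the scalar case, for $\BV$ data and a constant desired speed. Sylla~\cite{Sylla} treated bounded data when the trajectories are prescribed. For systems, see~\cite{VGC} for Riemann problems with a moving constraint and~\cite{ADR,BDDR} for existence with a fixed one. Without constraints, recent results on second order models with $\BV$ data are in~\cite{CGM,MS}. The uniqueness theorem of~\cite{CGM} requires a $\mathbf{C^2}$ speed and excludes vacuum. We know of no earlier uniqueness theorem for a second order model coupled with an AV.

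Several of our tools are borrowed. Lax--Hopf formulas for traffic go back to Newell and Daganzo~\cite{Newell,Daganzo}. They were extended to internal conditions and moving bottlenecks in~\cite{CB,SC}, and to second order models in~\cite{LK}. Our entropies are of the type used in~\cite{ADR,AP}, and the condition at the AV is modeled on~\cite{CG}. Lemma~\ref{le:label} is a form of Panov's renormalization property~\cite{Panov}. The use of a norm adapted to the directions of reflection comes from Dupuis and Ishii~\cite{DI}, and that of bounded variation along transversal curves from Bressan~\cite{Bressan}.

Section~\ref{sec:basic} introduces the assumptions, the entropies and a family of elementary solutions. Section~\ref{sec:cauchy} states the results and proves them in five subsections. Two technical lemmas are deferred to the appendix.

\section{Basic Properties and Elementary Solutions}\label{sec:basic}

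Write $V=V_{\max}$ and $\cW=[w_{\min},w_{\max}]$. As in~\cite{GM}, we assume:
\begin{description}
\item[(H-1)] $R>0$ and $0<V<w_{\min}<w_{\max}$.
\item[(H-2)] $\psi\in\mathbf{C^2}([0,R];[0,1])$, $\psi(0)=1$, $\psi(R)=0$, $\psi'<0$, and $\rho\mapsto\rho\psi(\rho)$ is concave.
\end{description}
For $k\in[0,V]$ let $r_k(w)=\psi^{-1}(k/w)$. The free phase is $\rho\le r_V(w)$ and the congested phase is $\rho\ge r_V(w)$. On the constraint we assume:
\begin{description}
\item[(H-F)] $F_\alpha(w,\sigma)=a(w)(V-\sigma)$, where $a$ is Lipschitz and $0<a<r_V$ on $\cW$.
\end{description}
In~\cite{GM} the function $a=F_{\alpha,1}\in\mathbf{C^1}(\cW;\R^+)$ is nondecreasing and satisfies $a(w_{\max})<r_V(w_{\min})$, which is more restrictive. We understand its positivity in the strict sense: an AV that blocks the road completely is not considered.

Define the normalized spacing between cars
\[
S(k,w)=\frac{a(w)}{r_k(w)},\qquad S'=\partial_kS .
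\]
Both functions are Lipschitz and positive. Since $s\mapsto\psi(1/s)$ is increasing and concave, $S$ is convex in $k$. By (H-F) we have $S<1$, so we can fix $\bar V>V$ such that
\begin{equation}\label{eq:kappa}
\kappa=\max_{w\in\cW}\big[S(V,w)+(\bar V-V)S'(V,w)\big]<1 .
\end{equation}
Set $s_0=\min S$ and $\Lambda=V+\max(S/S')$. The first characteristic speed at $(r_k(w),w)$ is $\lambda_1=k-S/S'$, hence $\rho\mapsto\rho v(\rho,w)$ is $\Lambda$-Lipschitz. Every state satisfies $\rho\,S(v,w)\le a(w)$.

\subsection{Labels and Entropies}

By translation we take $y_0=0$ in all the constructions and proofs. We label the cars by
\[
N_0(x)=\int_x^0\frac{\rho_0}{a(w_0)} .
\]
Composing $w_0$ with a monotone right inverse of $N_0$, we get a Borel map $W:\R\to\cW$ with $w_0=W(N_0)$ a.e.\ on $\{\rho_0>0\}$. We extend $W$ by constants outside the range of $N_0$, and choose $W(0)$, in such a way that $\tv(W;[0,+\infty[)\le\tv(w_0;]-\infty,0[)$. For a continuous $f$ put $\Psi^f(n)=\int_0^nf(W)$. By the chain rule,
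\begin{equation}\label{eq:Psi}
\Psi^f(N_0(x))=\int_x^0\frac{\rho_0f(w_0)}{a(w_0)} .
\end{equation}

By a \emph{weak solution} we mean a measurable map $(\rho,w)$ with values in $[0,R]\times\cW$ which solves the two conservation laws in distributions on the whole half plane, with initial datum $(\rho_0,\rho_0w_0)$.

\begin{lemma}\label{le:label}
A map $(\rho,w)$ with values in $[0,R]\times\cW$ is a weak solution if and only if there is a Lipschitz function $N$ with $N(0,\cdot)=N_0$ and, almost everywhere,
\begin{equation}\label{eq:N}
\partial_xN=-\frac{\rho}{a(w)},\qquad\partial_tN=\frac{\rho v}{a(w)},\qquad\rho\,\big(w-W(N)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:N} holds, then $\Psi^a(N)$ and $\Psi^{wa}(N)$ are potentials for the two conservation laws. Conversely, for $i=0,1$ let $M_i$ vanish at the origin and satisfy $\partial_xM_i=-\rho w^i$, $\partial_tM_i=\rho w^iv$. Put $N=(\Psi^a)^{-1}(M_0)$ and $U=M_1-\Psi^{wa}(N)$. By \eqref{eq:Psi}, $N=N_0$ and $U=0$ at $t=0$. Moreover $\nabla U=(w-W(N))\nabla M_0$, so $\rho\,\partial_tU+\rho v\,\partial_xU=0$. Hence $\rho U^2$ is a nonnegative solution of the continuity equation with bounded velocity $v$ and zero datum, and therefore it vanishes. Thus $\nabla(U^2)=0$, so $U=0$, and \eqref{eq:N} follows.
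\end{proof}

The value of $w$ in vacuum plays no role, so from now on $w=W(N)$. For every $t$, $\rho(t,\cdot)$ is defined by the first identity in \eqref{eq:N}. Note that $N$ is nondecreasing in $t$, and nonincreasing both in $x$ and along lines of speed $V$.

Let $\cR$ be the set of continuous $r:\cW\to\,]0,R]$ such that $v(r(w),w)$ is a constant $k_r$. It consists of the functions $r_k$ and of all positive continuous $r\le r_V$. In particular $a\in\cR$. For $r\in\cR$ define the Kru\v{z}kov-type pair and its potential
\[
E_r=\frac{|\rho-r(w)|}{r(w)},\qquad Q_r=\sgn\big(\rho-r(w)\big)\frac{\rho v-r(w)k_r}{r(w)},\qquad P_r=x-k_rt+\Psi^{a/r}(N).
\]
For a weak solution,
\begin{equation}\label{eq:EQ}
E_r=|\partial_xP_r|,\quad Q_r=-\sgn(\partial_xP_r)\,\partial_tP_r,\quad|\partial_tP_r|\le\Lambda|\partial_xP_r|,\quad vE_r-Q_r=|v-k_r| .
\end{equation}
We write $\Phi_k(n)=\int_0^nS(k,W)$ and $P_k=P_{r_k}=x-kt+\Phi_k(N)$. Note also that $P_a=x-Vt+N$.

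\subsection{Fans}

For $\theta\in\R$ and $\mu\le n$ set
\[
d(\theta;\mu,n)=\max_{k\in[0,V]}\big\{k\theta-\Phi_k(n)+\Phi_k(\mu)\big\}.
\]
This function is strictly decreasing in $n$, and nondecreasing and $V$-Lipschitz in $\theta$. By concavity, $k$ is a maximizer if and only if
\begin{equation}\label{eq:foc}
\Big(\theta-\int_\mu^nS'(k,W)\Big)(k'-k)\le0\qquad\text{for all }k'\in[0,V].
\end{equation}
For $\mu\le\nu\le n$ and all $\theta,\theta'$ we have
\begin{equation}\label{eq:split}
d(\theta;\mu,n)\le d(\theta';\mu,\nu)+d(\theta-\theta';\nu,n).
\end{equation}
If $\theta\ge0$, equality holds for some $\theta'\in[0,\theta]$. Indeed, by \eqref{eq:foc}, it suffices to divide $\theta$ in proportion to the integrals of $S'(k,W)$ over $[\mu,\nu]$ and $[\nu,n]$.

The \emph{fan} with vertex $(s,\xi,\mu)$ is the function, defined for all $(t,x)$,
\begin{align*}
\cC_{s,\xi,\mu}(t,x)&=\min\big\{n\ge\mu:\ \xi+d(t-s;\mu,n)\le x\big\}\\
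&=\max\Big\{\mu,\ \max_{k\in[0,V]}\Phi_k^{-1}\big(\Phi_k(\mu)+k(t-s)-x+\xi\big)\Big\}.
\end{align*}
It describes a queue, headed by the car $\mu$, which waits at $\xi$ and is released at time $s$. We abbreviate $\cC_\xi=\cC_{0,\xi,N_0(\xi)}$.

\begin{lemma}\label{le:fan}
The fan $\cC=\cC_{s,\xi,\mu}$ has the following properties.
\begin{enumerate}
\item It is uniformly Lipschitz in $(s,\xi,\mu,t,x)$, nondecreasing in $\xi$ and $\mu$, and nonincreasing in $x$ and along lines of speed $V$. It does not depend on $t,s$ when $t\le s$. The map $x\mapsto x+\Phi_0(\cC)$ is nondecreasing.
\item $\cC\ge\mu+\big(V(t-s)-x+\xi\big)^+$, and $\cC=\mu$ if and only if $x\ge\xi+V(t-s)^+$. Where $\cC>\mu$ we have $\partial_x\cC\le-1$.
\item For $t\ge0$, the map $\xi\mapsto\cC_\xi(t,x)$ is nonincreasing for $\xi\le x-Vt$ and nondecreasing for $\xi\ge x+\Lambda t$.
\end{enumerate}
\end{lemma}

\begin{proof}
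Points 1 and 2 follow from the second formula for $\cC$ and from $s_0\le S(0,w)\le S(k,w)\le1$. For $\xi\le x-Vt$ we have $\cC_\xi=N_0(\xi)$. For $\xi\ge x+\Lambda t$ the maximum is attained at $k=0$, because $S(k,w)\ge S(0,w)(1+k/\Lambda)$. Finally, $\xi+\Phi_0(N_0(\xi))$ has derivative $1-\rho_0/R\ge0$.
\end{proof}

\section{The Cauchy Problem}\label{sec:cauchy}

Since our solutions need not have bounded variation, we express the conditions at the AV without traces.

\begin{definition}\label{def:sol}
Let $(\rho,w)$ be a weak solution, let $y$ be Lipschitz with $y(0)=y_0$, and set $m(t)=N(t,y(t))$. The triple $(\rho,w,y)$ is an \emph{entropy solution} to \eqref{eq:model}--\eqref{eq:ic} if:
\begin{enumerate}
\item for every $r\in\cR$, $\partial_tE_r+\partial_xQ_r\le0$ in distributions on $\{t>0,\ x\ne y(t)\}$;
\item for $r=a$, this inequality holds on the whole of $\{t>0\}$;
\item $0\le\dot y\le u$ and $0\le\dot m\le V-\dot y$ for a.e.\ $t$;
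\item for a.e.\ $t$ such that $\dot y(t)<u(t)$, we have $\dot m(t)=0$ and $\displaystyle\liminf_{h\to0+}\frac1h\int_{y(t)}^{y(t)+h}\rho(t,x)\,dx>0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rm:traces}
If the traces $(\rho^\pm,w^\pm)$ at $y(t)\pm$ exist for a.e.\ $t$, then points 3 and 4 are equivalent to the last two lines of \eqref{eq:model}. Indeed, differentiating $N(t,y(t)+h)$ and letting $h\to0\pm$, we find $\dot m=\rho^\pm(v^\pm-\dot y)/a(w^\pm)$. So $\dot m\le V-\dot y$ is the flux constraint. If $\rho^+>0$, the remaining conditions say that $\dot y\le\min\{u,v^+\}$ and $\dot y\in\{u,v^+\}$. If $\rho^+=0$, then $v^+=V$ and they say that $\dot y=u$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{th:main}
Assume \textup{(H-1)}, \textup{(H-2)}, \textup{(H-F)}, and fix $y_0\in\R$.
\begin{enumerate}
\item For all measurable $(\rho_0,w_0):\R\to[0,R]\times\cW$ and $u:\R^+\to[0,V]$, problem \eqref{eq:model}--\eqref{eq:ic} has an entropy solution, defined for all $t\ge0$.
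\item For $i=1,2$, let $(\rho_i,w_i,y_i)$ be an entropy solution with data $(\rho_{0,i},w_{0,i},y_0)$ and control $u_i$. Suppose that the first datum satisfies
\begin{equation}\label{eq:BV}
\mathcal V=\tv\big(v(\rho_{0,1},w_{0,1});\,]y_0,+\infty[\big)+\tv\big(w_{0,1};\,]-\infty,y_0[\big)<+\infty .
\end{equation}
Then, for $0\le t\le T$ and $x'<x''$,
\begin{equation}\label{eq:lip}
|y_1(t)-y_2(t)|+\Big|\int_{x'}^{x''}(\rho_1-\rho_2)(t,x)\,dx\Big|+\Big|\int_{x'}^{x''}(\rho_1w_1-\rho_2w_2)(t,x)\,dx\Big|\le\mathcal L\,\delta,
\end{equation}
where
\[
\delta=\|\rho_{0,1}-\rho_{0,2}\|_{\Lu(\R)}+\|\rho_{0,1}w_{0,1}-\rho_{0,2}w_{0,2}\|_{\Lu(\R)}+\|u_1-u_2\|_{\Lu(0,T)} .
\]
The constant $\mathcal L$ depends only on the model and on $\mathcal V$, and not on $T$. In particular, for a datum satisfying \eqref{eq:BV} and any measurable control, $(\rho,\rho w,y)$ is unique.
\end{enumerate}
\end{theorem}

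Both terms in \eqref{eq:BV} are needed.

\begin{theorem}\label{th:sharp}
Assume \textup{(H-1)}, \textup{(H-2)}, \textup{(H-F)}. In each of the following cases there are a datum and a control admitting two entropy solutions with different AV trajectories.
\begin{enumerate}
\item $\rho\psi(\rho)$ is affine near $R$. Here $w_0$ can be taken constant.
\item $\lambda_1<0$ in the congested phase, as assumed in~\cite{GM}. Here $v_0$ can be taken constant.
\item $a/r_V$ is not constant. Here both $v_0$ and $u$ can be taken of bounded variation.
\end{enumerate}
\end{theorem}

\begin{remark}
The solutions constructed in~\cite{GM} are entropy solutions. Indeed, their fronts satisfy the Rankine--Hugoniot conditions, also at the AV, and the entropy produced by a front of speed $\sigma$ is the jump of $Q_r-\sigma E_r$. By \eqref{eq:EQ} this jump vanishes for linear waves and waves of the second family. Across the other classical fronts $w$ is constant, and the jump is a multiple of the scalar Kru\v{z}kov production. So it is nonpositive for shocks and phase transitions, and at most quadratic in the size of a rarefaction front. At the nonclassical shock, $Q_a-\sigma E_a=0$ on both sides. Hence points 1 and 2 of Definition~\ref{def:sol} hold in the limit, and points 3 and 4 follow from Remark~\ref{rm:traces}. Under the hypotheses of~\cite{GM}, the $\BV$ solution found there is therefore the only entropy solution.
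\end{remark}

\begin{remark}
Estimate \eqref{eq:lip} concerns integrated densities; we do not claim an $\Lu$ estimate. We also leave open whether uniqueness holds when $u$ and $w_0$ have bounded variation but $v_0$ does not.
\end{remark}

\subsection{Reduction to a Planar Problem}

For $t,n\ge0$ define
\[
Z(t,n)=\min_{\xi\ge0}\big\{\xi+d(t;N_0(\xi),n)\big\},\qquad N^+(t,x)=\min_{\xi\ge0}\cC_\xi(t,x).
\]
Thus $Z(t,n)$ is the farthest position that the traffic initially ahead of the AV allows to the car $n$. We have $Z\le Vt$ and, by point 3 of Lemma~\ref{le:fan}, the first minimum is attained in $[0,(V+\Lambda)t]$. By the definition of fans and by continuity,
\begin{equation}\label{eq:ZN}
x<Z(t,n)\iff n<N^+(t,x),\qquad x=Z(t,n)\ \Longrightarrow\ n=N^+(t,x).
\end{equation}

The \emph{reduced problem} asks for Lipschitz functions $y,m$ such that, with $\eta=y-Vt$ and $b=m+\eta$:
\begin{description}
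\item[(R1)] $y(0)=m(0)=0$, and $0\le\dot y\le u$, $0\le\dot m\le V-\dot y$ a.e.;
\item[(R2)] $y\le Z(t,m)$ and $m\le N_0(\eta)$ for all $t$;
\item[(R3)] for a.e.\ $t$ with $\dot y<u$, we have $y=Z(t,m)$ and $\dot m=0$;
\item[(R4)] $b$ is locally constant on the open set where both inequalities in (R2) are strict.
\end{description}
By (R1), $\eta$ and $b$ are nonincreasing. The traffic will be recovered from the Lax--Hopf formula
\begin{equation}\label{eq:LH}
N(t,x)=\min\Big\{\min_{\xi\in\R}\cC_\xi(t,x),\ \min_{s\ge0}\cC_{s,y(s),m(s)}(t,x)\Big\}.
\end{equation}
By Lemma~\ref{le:fan}, the right-hand side is Lipschitz and equals $N_0$ at $t=0$, and both minima are attained, the second one at some $s\le t$. We denote by $\Gamma$ the union of the line $t=0$ and the curve $x=y(t)$.

\begin{lemma}\label{le:down}
Assume \textup{(R1)}, \textup{(R2)} and \eqref{eq:LH}. Then
\begin{equation}\label{eq:demand}
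m(s)\le N_0(\xi)+\big(\xi-\eta(s)\big)^+\qquad\text{for }s\ge0,\ \xi\le0 .
\end{equation}
Moreover $N(t,x)=\min\{N^+(t,x),m(s)\}$ if $0\le s\le t$ and $x=\eta(s)+Vt$. In particular $N(t,y(t))=m(t)$.
\end{lemma}

\begin{proof}
If $\xi\le\eta(s)$, \eqref{eq:demand} follows from (R2). Otherwise $\xi=\eta(s')$ with $s'<s$, and $b(s)\le b(s')\le N_0(\xi)+\xi$.

Now apply point 2 of Lemma~\ref{le:fan} at $(t,x)$. The fan issued from the AV at time $s$ equals $m(s)$. The one issued at any time $s'$ is at least $m(s')+(\eta(s')-\eta(s))^+\ge m(s)$. The fans $\cC_\xi$ with $\xi\le0$ are at least $m(s)$ by \eqref{eq:demand}. The last assertion follows from \eqref{eq:ZN}.
\end{proof}

\begin{proposition}\label{pr:nec}
For every entropy solution, $(y,m)$ solves the reduced problem and \eqref{eq:LH} holds.
\end{proposition}

\begin{proof}
Condition (R1) is part of Definition~\ref{def:sol}.

\textbf{Step 1: $N$ lies below every fan in \eqref{eq:LH}.} Let $q_i=(t_i,x_i)$ and $n_i=N(q_i)$, with $t_1<t_2$ and $n_1<n_2$. It suffices to show that $x_2-x_1\le d(t_2-t_1;n_1,n_2)$. Let $k$ be a maximizer for this value of $d$, and choose $c>0$ such that
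\[
\Theta=t-t_1-c\int_{n_1}^{N}S'(k,W)
\]
vanishes at $q_2$, as it does at $q_1$. By \eqref{eq:foc} and convexity, $S(k,w)+cS'(k,w)(k'-k)\le S(k',w)$ for all $k'\in[0,V]$.

Put $X=x-Vt$. Since $n_1<n_2$, we have $X(q_2)<X(q_1)$. Moreover $\partial_t\Theta+V\partial_x\Theta\ge1$, and $\Theta(t_1,x)\le0$ for $x\le x_1$. Hence $(\Theta,X)$ is a bi-Lipschitz map of $\{t\ge t_1,\ \Theta\ge0,\ X\le X(q_1)\}$ onto a quadrant. In these coordinates $\partial_XP_k$ has a.e.\ the sign of
\[
\partial_xP_k\,\partial_t\Theta-\partial_tP_k\,\partial_x\Theta=1-\frac{\rho}{a(w)}\big[S(k,w)+cS'(k,w)(v-k)\big]\ge1-\frac{\rho\,S(v,w)}{a(w)}\ge0 .
\]
By continuity $P_k(q_2)\le P_k(q_1)$, which is the required inequality.

\textbf{Step 2: a minimum principle.} Let $\Delta$ be a closed triangle with upper vertex $q$, sides of speed $\pm\Lambda$ and a horizontal base at positive time. Suppose that the entropy inequality for $r$ holds near $\Delta$. We claim that the base contains a point $q'$ with
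\[
P_r(q')\le P_r(q)\qquad\text{and}\qquad N(q')\le N(q).
\]
If not, for small $\eps>0$ the function $\varphi=(P_r(q)+\eps-P_r)^+(N(q)+\eps-N)^+$ vanishes near the base. By \eqref{eq:N} and \eqref{eq:EQ},
\[
E_r\,\partial_tP_r+Q_r\,\partial_xP_r=0,\qquad E_r\,\partial_tN+Q_r\,\partial_xN\ge0 .
\]
Thus $\partial_t(\varphi E_r)+\partial_x(\varphi Q_r)\le0$. Since $|Q_r|\le\Lambda E_r$, we get $\varphi E_r=0$ a.e.\ in $\Delta$. By \eqref{eq:EQ}, $P_r$ is then locally constant in $\Delta\cap\{\varphi>0\}$. On the vertical segment from $q$ to the base we have $N\le N(q)$, so the subset of this segment where $P_r=P_r(q)$ is open and closed. The foot of the segment gives a contradiction.

\textbf{Step 3: one of the fans attains $N$.} Fix $q_0=(t_0,x_0)$ and consider the compact set
\[
K=\big\{(t,x):\ t\ge0,\ |x-x_0|\le\Lambda(t_0-t),\ N(t,x)\le N(q_0)\big\}.
\]
For $\eps>0$ and $q=(t,x)\in K$ let
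\[
f_\eps(q)=\eps t+\max_{k\in[0,V]}\big\{P_k(q)-P_k(q_0)-\eps k^2\big\}.
\]
The expression in braces is strictly concave in $k$, so its maximizer $k(q)$ is unique and continuous in $q$. Let $q$ minimize $f_\eps$ on $K$, and suppose that $q\notin\Gamma$. Step 2, in a triangle of small height $h$, gives $q_h\in K$ with $P_{k(q)}(q_h)\le P_{k(q)}(q)$. Then
\[
f_\eps(q_h)-f_\eps(q)\le P_{k(q_h)}(q_h)-P_{k(q_h)}(q)-\eps h\le O(1)\,|k(q_h)-k(q)|\,h-\eps h,
\]
which is negative for small $h$. So $q\in\Gamma$, and $f_\eps(q)\le f_\eps(q_0)=\eps t_0$. As $\eps\to0$ we find $(s,\xi)\in\Gamma\cap K$ with $\xi+d\big(t_0-s;N(s,\xi),N(q_0)\big)\le x_0$. The fan issued from this point is at most $N(q_0)$ at $q_0$. This proves \eqref{eq:LH}.

\textbf{Step 4: conditions (R2)--(R4).} We have $m(t)\le\cC_\xi(t,y(t))$ for all $\xi$. The choice $\xi=\eta(t)$ gives $m\le N_0(\eta)$. For $\xi\ge0$ we get $y\le\xi+d(t;N_0(\xi),m)$ if $m>N_0(\xi)$. If $m=N_0(\xi)$, the same inequality holds because $y\le Vt$. This proves (R2).

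Let $t>0$ be a time with $\dot y(t)<u(t)$ at which point 4 of Definition~\ref{def:sol} holds. Suppose that $y(t)<Z(t,m(t))$. For $s\uparrow t$ put $h=\eta(s)-\eta(t)$, so that $h\sim(V-\dot y(t))(t-s)$. By \eqref{eq:ZN} and Lemma~\ref{le:down},
\[
m(t)-N(t,y(t)+h)=m(t)-m(s)=o(h).
\]
This contradicts the lower bound on the density in point 4, and proves (R3).

Finally, let both inequalities in (R2) be strict at $t$. We check, fan by fan, that $P_a(t,x)\ge b(t)$ for $x$ near $y(t)$. The fan $\cC$ issued from the AV at time $s\le t$ satisfies $\cC+x-Vt\ge b(s)\ge b(t)$. For $\xi\in[\eta(t),0]$, \eqref{eq:demand} gives $\cC_\xi+x-Vt\ge N_0(\xi)+\xi\ge b(t)$. The other fans $\cC_\xi$ are at least $\min\{N^+(t,x),N_0(\eta(t))\}$, which is strictly larger than $m(t)$ at $x=y(t)$. Step 2 with $r=a$ now gives $b(t')\ge b(t)$ for $t'$ slightly larger than $t$. Since $b$ is Lipschitz and nonincreasing, (R4) follows.
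\end{proof}

\begin{proposition}\label{pr:suf}
Let $(y,m)$ solve the reduced problem. Define $N$ by \eqref{eq:LH}, and put $w=W(N)$, $\rho=-a(w)\partial_xN$. Then $(\rho,w,y)$ is an entropy solution.
\end{proposition}

\begin{proof}
Point 1 of Lemma~\ref{le:fan} gives $0\le\rho\le R$, and Lemma~\ref{le:down} gives $N(t,y(t))=m(t)$. By an \emph{arc} from $q$ we mean a nontrivial Lipschitz curve which starts at $q$ and goes backward in time with speed in $[-\Lambda,\Lambda]$.

\textbf{Step 1: two arcs.} Let $q=(t,x)$ with $t>0$, and $r\in\cR$. We claim that there is an arc from $q$ on which $P_r\ge P_r(q)$. If $q\notin\Gamma$ or $r=a$, we claim that there is also one on which $P_r\le P_r(q)$.

Put $n=N(q)$. Given $k\in[0,V]$ and $c\ge1$, for $\nu\le n$ close to $n$ define $q_\nu=(t_\nu,x_\nu)$ by
\[
t_\nu=t-c\int_\nu^nS'(k,W),\qquad x_\nu=x-k(t-t_\nu)+\Phi_k(n)-\Phi_k(\nu).
\]
This curve has speed $k-S/(cS')$, so it is an arc.

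For the first claim, if $k_r=V$ we use the line of speed $V$. Otherwise $r=r_k$, and we take this $k$ and $c=1$. By \eqref{eq:foc}, $x-x_\nu=d(t-t_\nu;\nu,n)$. If a fan $\cC_{s,\xi,\mu}$ in \eqref{eq:LH} were smaller than $\nu$ at $q_\nu$, then $\xi+d(t_\nu-s;\mu,\nu)<x_\nu$. By \eqref{eq:split} it would be smaller than $n$ at $q$, which is impossible. So $N(q_\nu)\ge\nu$, that is, $P_r(q_\nu)\ge P_r(q)$.

For the second claim, suppose first that $N(q)$ is attained by a fan $\cC_{s,\xi,\mu}$ with $s\le t$ and $(s,\xi)\ne q$. If $n=\mu$, this fan equals $\mu$ on a short arc of speed $V$, and there $P_r\le P_r(q)$. If $n>\mu$, let $k$ be a maximizer for $d(t-s;\mu,n)$ and let
\[
c=\max\Big\{1,\ (t-s)\Big/\int_\mu^nS'(k,W)\Big\}.
\]
By \eqref{eq:foc}, $k$ is a maximizer for both $d(t_\nu-s;\mu,\nu)$ and $d(t-t_\nu;\nu,n)$. These numbers therefore equal $x_\nu-\xi$ and $x-x_\nu$. Hence $N(q_\nu)\le\nu$ and, since $a/r\ge S(k_r,\cdot)$,
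\[
P_r(q_\nu)-P_r(q)\le-d(t-t_\nu;\nu,n)+k_r(t-t_\nu)-\Phi_{k_r}(n)+\Phi_{k_r}(\nu)\le0 .
\]
Such a fan exists if $q\notin\Gamma$. It also exists if $x=y(t)$ and one of the inequalities in (R2) is an equality, because then some $\cC_\xi$ attains $N(q)$. In the remaining case $r=a$, and by (R4) $P_a$ is constant along the AV trajectory near $q$.

\textbf{Step 2: the equations.} At a point outside $\Gamma$ where $P_r$ is differentiable, the two arcs give $|\partial_tP_r|\le\Lambda|\partial_xP_r|$. So, almost everywhere,
\[
|a(w)\partial_tN-r(w)k_r|\le\Lambda|\rho-r(w)| .
\]
Use this for $r=r_{\theta V}$ and $r=\theta r_V$, with $\theta\in\,]0,1]$ rational. The values $r(w)$ are dense in $[0,R]$, hence $a(w)\partial_tN=\rho v$. By Lemma~\ref{le:label}, $(\rho,w)$ is a weak solution.

\textbf{Step 3: the entropy inequalities.} Consider a closed rhombus with sides of speed $\pm2\Lambda$, contained in $\{t>0\}$ and, unless $r=a$, disjoint from $\Gamma$. Fix a point $q$ of its upper boundary. By the Ascoli--Arzel\`a theorem, among the arcs from $q$ in the rhombus with $P_r\le P_r(q)$ there is one of longest duration. By Step 1 it reaches the lower boundary. The same holds for the opposite inequality. By Lemma~\ref{le:lap}, the variation of $P_r$ on the upper boundary is at most its variation on the lower one.

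In the coordinates $X=2\Lambda t+x$, $Y=2\Lambda t-x$, \eqref{eq:EQ} gives
\[
\partial_tE_r+\partial_xQ_r=4\Lambda\big(\partial_X|\partial_YP_r|+\partial_Y|\partial_XP_r|\big).
\]
So the convolution of this distribution with the indicator function of a small rhombus is, almost everywhere, a positive multiple of the upper variation minus the lower one. It is therefore nonpositive. Shrinking the rhombus, we obtain points 1 and 2 of Definition~\ref{def:sol}.

\textbf{Step 4: the conditions at the AV.} Point 3 is (R1). For a.e.\ $t$ with $\dot y<u$ we have $\dot m=0$, $y<Vt$ and, by \eqref{eq:ZN}, $m=\cC_\xi(t,y)$ for some $\xi\ge0$. By point 2 of Lemma~\ref{le:fan}, $N(t,y+h)\le\cC_\xi(t,y+h)\le m-h$ for small $h>0$. This gives point 4.
\end{proof}

\subsection{Estimates on the Obstacle}

We rewrite the obstacle $Z$ in coordinates in which the waves of the first family are transversal to all possible AV paths, whatever the sign of $\lambda_1$. Let
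\[
I=\Big[\frac1{\bar V},\frac1{\bar V-V}\Big],\qquad H(p,w)=p\,S\Big(\bar V-\frac1p,w\Big)\quad\text{for }p\in I .
\]
With $k=\bar V-1/p$ we have $\partial_pH=S+(\bar V-k)S'$. So $H$ is convex in $p$ and, by \eqref{eq:kappa},
\[
0<\partial_pH\le\kappa,\qquad s_0p\le H\le\kappa p .
\]
The function $\ell(t)=Z(t,0)$ satisfies $\ell(0)=0$ and $0\le\dot\ell\le V$. Let $\tau$ be the inverse of $s\mapsto\bar Vs-\ell(s)$, let $p_0=\tau'=1/(\bar V-\dot\ell\circ\tau)$, and define, for $\zeta,n\ge0$,
\begin{equation}\label{eq:G}
G(\zeta,n)=\min_{z\ge0}\max_{p\in I}\Big\{p\zeta-\int_0^nH(p,W)-\int_0^z(p-p_0)\Big\}.
\end{equation}
For $z\ge\zeta$ the maximum is attained at $p=\min I$ and is nondecreasing in $z$. So $z$ may be restricted to $[0,L]$ for any $L\ge\zeta$.

By \eqref{eq:split}, $Z(t,n)=\min_{s\ge0}\{\ell(s)+d(t-s;0,n)\}$. For $\zeta=\bar Vt-x$ and $s=\tau(z)$, the expression in braces in \eqref{eq:G} equals $t+p\,[\ell(s)+k(t-s)-\Phi_k(n)-x]$. Therefore
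\begin{equation}\label{eq:sign}
\sgn\big(Z(t,n)-x\big)=\sgn\big(G(\bar Vt-x,n)-t\big).
\end{equation}

Fix $T>0$. Call a Lipschitz path $\gamma=(y,m)$ on $[0,T]$ \emph{admissible} if $\gamma(0)=0$, $\dot y\ge0$, $\dot m\ge0$ and $\dot y+\dot m\le V$. Put
\[
g_\gamma(t)=G\big(\bar Vt-y(t),m(t)\big)-t .
\]
We apply Lemma~\ref{le:minmax} of the appendix in two ways.
\begin{description}
\item[(A)] On $[0,T^*]$, where $T^*=\bar VT/(\bar V-V)$, the function $\ell$ is the value of the monotone pair
\[
\alpha(k,t)=k,\qquad\beta(k,\xi)=\frac{\rho_0(\xi)}{r_k(w_0(\xi))}-1,\qquad k\in[0,V],\quad\xi\in[0,(V+\Lambda)T^*].
\]
For $k\ne v_0(\xi)$, $\beta$ has the sign of $k-v_0(\xi)$.
\item[(B)] On $[0,T]$, the function $g_\gamma+t$ is the value of the monotone pair
\[
\alpha(p,t)=p(\bar V-\dot y)-H(p,W(m))\,\dot m,\qquad\beta(p,z)=p-p_0(z),\qquad p\in I,\quad z\in[0,\bar VT].
\]
Here $\partial_p\alpha\ge\bar V-\dot y-\dot m\ge\bar V-V$.
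\end{description}

\begin{lemma}\label{le:compact}
For every admissible $\gamma$ there is a measurable $k_\gamma:[0,T]\to[0,V]$ such that, a.e.,
\begin{equation}\label{eq:gdot}
(\bar V-k_\gamma)\,\dot g_\gamma=k_\gamma-\dot y-S(k_\gamma,W(m))\,\dot m .
\end{equation}
The family of all the $k_\gamma$ is relatively compact in $\Lu(0,T)$.
\end{lemma}

\begin{proof}
Choose $p_0^j\in\BV([0,\bar VT];I)$ converging to $p_0$ in $\Lu$, and replace $p_0$ by $p_0^j$ in (B). By Lemma~\ref{le:minmax}, the corresponding value has derivative $\alpha(p^j_\gamma(t),t)$, with $\tv(p^j_\gamma)$ bounded independently of $\gamma$ for each $j$. Point 3 of the same lemma gives
\[
(\bar V-V)\,\|p^i_\gamma-p^j_\gamma\|_{\Lu}\le\|p^i_0-p^j_0\|_{\Lu}.
\]
So $p^j_\gamma$ converges in $\Lu$ to some $p_\gamma$, uniformly in $\gamma$. By Helly's theorem the family $\{p_\gamma\}$ is totally bounded. In the limit $\dot g_\gamma+1=\alpha(p_\gamma,t)$, which is \eqref{eq:gdot} with $k_\gamma=\bar V-1/p_\gamma$.
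\end{proof}

Now consider two solutions as in point 2 of Theorem~\ref{th:main}, with $\delta<+\infty$. An index $i$ marks the objects attached to each of them. We put
\[
g_i=G_i(\bar Vt-y_i,m_i)-t,\qquad Y=y_1-y_2,\qquad M=m_1-m_2 .
\]
The symbol $O(1)$ stands for constants depending only on the model and on $\mathcal V$.

\begin{lemma}\label{le:two}
On $[0,T]$ we have
\[
g_2-g_1=\bar p\,Y+\bar H\,M+\cE,
\]
where $\bar p$ takes values in $I$, $s_0\bar p\le\bar H\le\kappa\bar p$, and $\tv(\bar p)+\tv(\bar H)\le O(1)$. The function $\cE$ is Lipschitz, with $\cE(0)=0$ and $\tv(\cE)\le O(1)\delta$.
\end{lemma}

\begin{proof}
We use two elementary facts. First, for a Lipschitz function $f$,
\begin{equation}\label{eq:el1}
|\rho f(w)-\rho'f(w')|\le O(1)\,\|f\|_{\mathbf{W^{1,\infty}}}\big(|\rho-\rho'|+|\rho w-\rho'w'|\big).
\end{equation}
In particular $|N_{0,1}-N_{0,2}|\le O(1)\delta$. Second, if $\phi_2$ is monotone and Lipschitz and $|\phi_1-\phi_2|\le h$, then
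\begin{equation}\label{eq:el2}
\int|f(\phi_1)-f(\phi_2)|\,|\phi_2'|\le\int\tv\big(f;[s-h,s+h]\big)\,ds\le2h\,\tv(f).
\end{equation}

By (A), Lemma~\ref{le:minmax} and \eqref{eq:el1}, on $[0,T^*]$ we have $\tv(\dot\ell_1)\le O(1)$ and $\|\dot\ell_1-\dot\ell_2\|_{\Lu}\le O(1)\delta$. Hence $|\tau_1-\tau_2|\le O(1)\delta$ on $[0,\bar VT]$. On this interval, \eqref{eq:el2} with $f=\dot\ell_1$ gives
\[
\tv(p_{0,1})\le O(1),\qquad\|p_{0,1}-p_{0,2}\|_{\Lu}\le O(1)\delta .
\]
Since $m_2(T)\le N_{0,2}(-VT)$, \eqref{eq:el1} and \eqref{eq:el2} also give
\[
\int_0^{m_2(T)}|W_1-W_2|\le\int_{-VT}^0\Big(|W_1(N_{0,2})-W_1(N_{0,1})|+|W_1(N_{0,1})-W_2(N_{0,2})|\Big)|N_{0,2}'|\le O(1)\delta .
\]
Set $\cE=(G_2-G_1)(\bar Vt-y_2,m_2)$. Apply point 2 of Lemma~\ref{le:minmax} to the two pairs (B) along $\gamma_2$. Since $H$ and $\partial_pH$ are Lipschitz in $w$, the last two displays yield $\tv(\cE)\le O(1)\delta$.

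It remains to compare the values of $G_1$ along the two paths. For $\theta\in[0,1]$ the path $(y^\theta,m^\theta)=(1-\theta)\gamma_1+\theta\gamma_2$ is admissible. Let $U^\eps_\theta$ and $p^\eps_\theta$ be the regularized value and maximizer, defined in the appendix, of the pair (B) for this path and the first datum. The envelope rule \eqref{eq:env} in the variable $\theta$ gives
\[
U^\eps_1-U^\eps_0=Y\int_0^1p^\eps_\theta\,d\theta+M\int_0^1H\big(p^\eps_\theta,W_1(m^\theta)\big)\,d\theta .
\]
By Lemma~\ref{le:minmax}, $\tv(p^\eps_\theta)\le O(1)$. Since $m^\theta$ is monotone in $t$, also $\tv(W_1(m^\theta))\le\mathcal V$. So both integrals have variation $O(1)$ in $t$. By Helly's theorem they converge pointwise, along a sequence $\eps\to0$, to the required $\bar p$ and $\bar H$.
\end{proof}

\subsection{Existence of a Solution}

\begin{proof}[Proof of Theorem~\ref{th:main}, point 1]
By Proposition~\ref{pr:suf} it suffices to solve the reduced problem. Let $\chi(s)=\min\{1,s^+\}$, $g=G(\bar Vt-y,m)-t$ and $e=N_0(y-Vt)-m$. For $\eps>0$ consider
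\[
\dot y=u\,\chi\Big(\frac g\eps\Big),\qquad\dot m=(V-u)\,\chi\Big(\frac g\eps-1\Big)\chi\Big(\frac e\eps\Big),\qquad y(0)=m(0)=0 .
\]
The right-hand side is measurable in $t$ and Lipschitz in $(y,m)$, so there is a global solution $\gamma_\eps=(y_\eps,m_\eps)$, and it satisfies (R1). Denote by $g_\eps,e_\eps$ the values of $g,e$ along it, and put $k_\eps=k_{\gamma_\eps}$.

Both $g_\eps$ and $e_\eps$ vanish at $t=0$. Where $g_\eps<0$ we have $\dot\gamma_\eps=0$, so $\dot g_\eps\ge0$ by \eqref{eq:gdot}. Where $e_\eps<0$ we have $\dot m_\eps=0$, so $\dot e_\eps\ge0$. Hence $g_\eps,e_\eps\ge0$.

By the Ascoli--Arzel\`a theorem and Lemma~\ref{le:compact}, along a sequence $\gamma_\eps\to(y,m)$ locally uniformly and $k_\eps\to k$ locally in $\Lu$. The limit satisfies (R1) and, by \eqref{eq:sign}, (R2). Where $g>0$ we have $\dot y=u$, and where also $e>0$ we have $\dot m=V-u$. This gives (R4) and the first part of (R3).

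To prove the second part, observe that by \eqref{eq:gdot} the function
\[
\dot y_\eps+(\bar V-k_\eps)\frac{d}{dt}\min\{g_\eps,\eps\}
\]
equals $k_\eps$ a.e.\ on $\{g_\eps<\eps\}$ and $u$ a.e.\ elsewhere. The derivative of $\min\{g_\eps,\eps\}$ is bounded and tends weakly$^*$ to $0$, while $k_\eps$ converges strongly. Passing to the limit here and in \eqref{eq:gdot}, we obtain
\[
\dot y\ge\min\{u,k\},\qquad(\bar V-k)\,\dot g\le k-\dot y-s_0\dot m .
\]
At a.e.\ time with $\dot y<u$ we have $g=\dot g=0$ and $\dot y\ge k$. Therefore $\dot m=0$.
\end{proof}

\subsection{Uniqueness and Stability}

\begin{proof}[Proof of Theorem~\ref{th:main}, point 2]
By Proposition~\ref{pr:nec}, each $(y_i,m_i)$ solves its reduced problem. By (R1) and (R3), $\dot m_i\le V-u_i$. With the notation of Lemma~\ref{le:two}, set
\[
A=\bar p\,Y+\cE,\qquad B=\bar H\,M,\qquad\text{so that}\qquad A+B=g_2-g_1 .
\]
Suppose that $m_2=N_{0,2}(\eta_2)$ at some time. Then \eqref{eq:demand} for the first solution, with $\xi=\eta_2$, gives $M\le|Y|+O(1)\delta$. So there is $c_0=O(1)$ such that
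\begin{equation}\label{eq:contact}
m_2=N_{0,2}(\eta_2)\quad\Longrightarrow\quad B\le\kappa|A|+(1-\kappa)c_0\delta .
\end{equation}
The same bound holds for $-B$ when $m_1=N_{0,1}(\eta_1)$. Define
\[
D=\max\{|A|,\ |B|,\ c_0\delta\}.
\]
We claim that, at a.e.\ time with $D>c_0\delta$, at least one of the following holds:
\begin{equation}\label{eq:alt}
D=|A|\ \text{ and }\ \sgn(A)\,\dot Y\le|u_1-u_2|;\qquad D=|B|\ \text{ and }\ \sgn(B)\,\dot M\le|u_1-u_2| .
\end{equation}
The facts used below are symmetric in the two solutions, so two cases suffice.
\begin{enumerate}
\item $D=A\ge|B|$. If $\dot Y>|u_1-u_2|$, then $\dot y_2<u_2$, so $g_2=0$ and $\dot m_2=0$ by (R3). Thus $A+B=-g_1\le0$, which forces $B=-D$. Since $\dot M=\dot m_1\ge0$, the second alternative holds.
\item $D=B>|A|$. Then $g_2>g_1\ge0$, and $m_2<N_{0,2}(\eta_2)$ by \eqref{eq:contact}. By (R3) and (R4), $\dot m_2=V-u_2$. Hence $\dot M\le u_2-u_1$.
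\end{enumerate}

Let $\omega=|Y|+|M|$, and let $\pi$ be the measure $|d\bar p|+|d\bar H|$ on $]0,T[$, whose mass is $O(1)$. The function $D$ has bounded variation. Almost everywhere, its derivative equals that of any of the three terms attaining the maximum. So \eqref{eq:alt} bounds the absolutely continuous part of $dD$. Its singular part is bounded by that of $|dA|+|dB|$, hence by that of $\omega\pi$. Altogether, as measures,
\[
dD\le\omega\,\pi+O(1)\big(|u_1-u_2|+|\dot\cE|\big)\,dt .
\]
Now $\omega$ is continuous, $\omega\le O(1)(D+\delta)$ and $D(0+)=c_0\delta$. Therefore
\[
\omega(t)\le O(1)\delta+O(1)\int_{]0,t[}\omega\,d\pi,
\]
and Gronwall's lemma for measures gives $\omega\le O(1)\delta$ on $[0,T]$.

We turn to the densities. Since $N_{0,i}(x)\le N_i(t,x)\le N_{0,i}(x-Vt)$, the function $N_i$ takes values in the range of $N_{0,i}$. On the union of the two ranges, \eqref{eq:Psi} and \eqref{eq:el1} give $|\Psi^f_1-\Psi^f_2|\le O(1)\delta$ for $f=a$, $f=wa$ and $f=S(k,\cdot)$. So $|d_1-d_2|\le O(1)\delta$ for such labels.

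Let $n=N_2(t,x)$ be attained in \eqref{eq:LH} at the vertex $(s,\xi,\mu)$, with $s\le t$. Then $\xi+d_1(t-s;\mu,n)\le x+O(1)\delta$. Formula \eqref{eq:LH} for $N_1$ contains a vertex within distance $O(1)\delta$ of $(s,\xi,\mu)$. By the Lipschitz continuity of fans, $N_1(t,x)\le n+O(1)\delta$. By symmetry $|N_1-N_2|\le O(1)\delta$. Since $\rho_i=-\partial_x\Psi^a_i(N_i)$ and $\rho_iw_i=-\partial_x\Psi^{wa}_i(N_i)$, \eqref{eq:lip} follows.
\end{proof}

\subsection{Failure of Uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Given a bounded sequence $\sigma_j\ge\sigma>1$, indexed by the negative integers, define
\[
l_0=1,\qquad l_j=\frac{l_{j+1}}{\sigma_j},\qquad\nu_j=2\sum_{i<j}l_i,\qquad\Omega=\bigcup_{j<0}\,]\nu_j+l_j,\nu_{j+1}[\,.
\]
Then $l_j\le\sigma^j$, and the ratios $(\nu_{j+1}+l_{j+1})/l_j$ are bounded. In each example, during the $j$-th of a sequence of time intervals accumulating at $0$, a coordinate of the two solutions moves as follows:
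\begin{equation}\label{eq:moves}
\nu_j\to\nu_j+l_j\to\nu_{j+1},\qquad\text{respectively}\qquad\nu_j+l_j\to\nu_{j+1}\to\nu_{j+1}+l_{j+1}.
\end{equation}

\textbf{Point 1.} Take $w\equiv\bar w$. Choose $k\in\,]0,V[$ so small that $Rk\le a(\bar w)V$ and $\rho v=c(R-\rho)$ on $[r_k(\bar w),R]$, for some $c>0$. Let $\sigma_j=1+k/c$, and take $v_0=0$ on $\Omega$ and $v_0=k$ elsewhere. Then $\rho(t,x)=\rho_0(x+ct)$ is a weak solution. It produces no entropy, because $Q_r+cE_r$ has the same value at the two states.

Let $u(t)=V$ if $ct\in\Omega$, and $u(t)=0$ otherwise. Consider
\[
y\equiv0\qquad\text{and}\qquad y(t)=k\,\big|\{s<t:\ cs\in\Omega\}\big| .
\]
For these trajectories $y+ct$ moves as in \eqref{eq:moves}. When $u=V$, the first one sees the traffic speed $0$ and the second one sees the speed $k$. So both solve the ODE. The flux through the AV is $0$ when $u=V$, and at most $Rk\le F_\alpha(\bar w,0)$ when $u=0$. By Remark~\ref{rm:traces}, both give entropy solutions.

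\textbf{Points 2 and 3: the parameters.} We need $w',w''\in\cW$ and speeds $k_j\in\,]\kappa V,V[$, nonincreasing in $j$, such that, with $\eps_j=V-k_j$,
\[
\sigma_j:=\frac{S(k_j,w'')}{S(k_j,w')}\ge\sigma>1,\qquad\sum_{j<0}\frac{\sigma^j}{\eps_j}<+\infty .
\]
For point 3, choose $S(V,w'')>S(V,w')$ and $\eps_j=\bar\eps/j^2$ with $\bar\eps$ small.

For point 2, take $k_j$ equal to a fixed $k\in\,]\kappa V,V[$ such that $S(k,\cdot)$ is not constant. Suppose there is no such $k$. Then $kS'/S$ is independent of $w$ on this interval. It is also a function of $k/w$ alone, so it is a constant $e$. Thus $S$ is a multiple of $k^e$, with $e\ge1$ by convexity. This gives $\lambda_1=k(1-1/e)\ge0$, a contradiction.

\textbf{The datum.} Let $W=w''$ on $\Omega$ and $W=w'$ elsewhere. Put $t_j=K\sum_{i<j}l_i/\eps_i$, with $K$ large. Consider the concave function which vanishes at $0$ and has slope $k_j$ on $[t_j,t_{j+1}]$, and let $\ell_j$ be the affine function that agrees with it on this interval. Define
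\[
X(t,n)=\inf_{j<0}\big\{\ell_j(t)-\Phi_{k_j}(n)\big\},\qquad N_0=X(0,\cdot)^{-1},\qquad w_0=W(N_0),\qquad\rho_0=-a(w_0)N_0' .
\]
For $n\ge0$ we have $X(0,n)=-\Phi_{\sup k_j}(n)$, and for $n\le0$ the function $X(0,\cdot)$ is concave. So the datum is congested, and $v_0$ is constant for $x<0$ and monotone for $x>0$. In point 2, $v_0\equiv k$. Since $N_0(\xi)\ge-\xi$ for $\xi\le0$, the second inequality in (R2) follows from (R1).

By the definition of $d$ we have $Z\ge X$. Equality holds for $t\ge n\max S'$: for each $j$, use the label $\mu\le0$ with $\int_\mu^nS'(k_j,W)=t$. Comparing the terms in the infimum, we find
\begin{equation}\label{eq:plane}
Z(t,n)=\ell_j(t)-\Phi_{k_j}(n)\qquad\text{for }n\ge0,\quad t_j+n\max S'\le t\le t_{j+1}.
\end{equation}

\textbf{The control and the solutions.} At time $t_j$ let $y=Z(t_j,m)$, with $m=\nu_j$ for one solution and $m=\nu_j+l_j$ for the other. Divide $[t_j,t_{j+1}]$ into four stages. The last three have length $O(1)l_j/\eps_j$, and the first takes up the rest. For large $K$, \eqref{eq:plane} holds during the last three stages for all $n\le\nu_{j+1}+l_{j+1}$.
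\begin{enumerate}
\item $u=V$. Here $m$ is constant and $y=Z(t,m)$.
\item $u=V-\eps_j/(1-\kappa)$, for a time $(1-\kappa)l_j/\eps_j$. Here $\dot y=u$ and $\dot m=V-u$, so $m$ increases by $l_j$. The gap $Z-y$ has derivative $(1-S)(V-u)-\eps_j\in[0,V-u]$, so it stays in $[0,l_j]$.
\item $u=V$, for a time $l_j/\eps_j$. Here $m$ is constant. The gap decreases at rate $\eps_j$ until it vanishes, and then remains zero.
\item $u=k_j-s_0\eps_j$, for a time $S(k_j,w'')\,l_j/(s_0\eps_j)$. Here $\dot y=u$ and the gap remains zero. So $\Phi_{k_j}(m)$ grows at rate $s_0\eps_j$, and $\dot m\le\eps_j\le V-u$. The total increment of $\Phi_{k_j}(m)$ is $S(k_j,w'')\,l_j=S(k_j,w')\,l_{j+1}$.
\end{enumerate}
All these controls lie in $[0,V]$, since $k_j>\kappa V$. The two labels move as in \eqref{eq:moves}, so consecutive intervals match. After the last interval we continue as in stage 1. Both paths tend to $(0,0)$ as $t\to0$ and satisfy (R1)--(R4). By Proposition~\ref{pr:suf} they give entropy solutions, and their positions differ at every $t_j$. Finally $\tv(u)\le O(1)\sum_j\eps_j$, which is finite in point 3.
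\end{proof}

\section{Appendix: Technical Lemmas}

The first lemma is a version of the classical lap number argument.

\begin{lemma}\label{le:lap}
Let $P$ be continuous on a closed rhombus with sides of speed $\pm2\Lambda$. Suppose that every point $q$ in the relative interior of the upper boundary is joined to the lower boundary by two arcs in the rhombus, on which $P\le P(q)$ and $P\ge P(q)$ respectively. Then the variation of $P$ on the upper boundary does not exceed its variation on the lower one.
\end{lemma}

\begin{proof}
The upper variation is the supremum of $\sum|P(q_{j+1})-P(q_j)|$ over ordered interior points for which the increments are nonzero and alternate in sign. From each peak of this sequence follow the arc with $P\ge P(q_j)$, and from each valley the other arc. Consecutive arcs are disjoint. Extended vertically outside the rhombus, they become disjoint graphs over the $t$ axis, so their lower ends are in the same order as the $q_j$. The increments of $P$ between these ends are at least as large in modulus.
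\end{proof}

The second lemma concerns min--max values. Let $I$ be a compact interval and $T,L>0$. Let $\alpha:I\times[0,T]\to\R$ and $\beta:I\times[0,L]\to\R$ be bounded Borel functions, nondecreasing and uniformly Lipschitz in $p\in I$. We call $(\alpha,\beta)$ a \emph{monotone pair} if
\[
J(p,t,z)=\int_0^t\alpha(p,\cdot)-\int_0^z\beta(p,\cdot)
\]
is concave in $p$. For $\eps\ge0$ put
\[
U^\eps(t)=\min_{z\in[0,L]}\max_{p\in I}\big\{J(p,t,z)-\eps p^2\big\},
\]
and call $U=U^0$ the \emph{value} of the pair. For $\eps>0$, let $z^\eps(t)$ be the largest minimizer and $p^\eps(t)$ the corresponding unique maximizer. We write $\|\alpha\|=\int(\sup_p|\alpha|+\mathrm{Lip}_p\,\alpha)$, and likewise for $\beta$.

We use the following form of Danskin's envelope rule. Let $J_\theta(p,z)=J_0(p,z)+\int_0^\theta j(p,z,\cdot)$ be continuous and concave in $p$, with $j$ bounded, Borel and uniformly Lipschitz in $(p,z)$. Then, for $\eps>0$ and a.e.\ $\theta$,
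\begin{equation}\label{eq:env}
\frac{d}{d\theta}\min_z\max_p\big\{J_\theta-\eps p^2\big\}=j(p^\eps_\theta,z^\eps_\theta,\theta),
\end{equation}
where $z^\eps_\theta,p^\eps_\theta$ are chosen as above. Indeed, a.e.\ $\theta$ is a Lebesgue point of $j$, uniformly in $(p,z)$. The maximizer is unique and hence continuous. So at such $\theta$ the maximum is differentiable for each fixed $z$, with derivative $j$ evaluated at the maximizer. The minimum is Lipschitz in $\theta$ and is touched from above by the term $z=z^\eps_\theta$, which gives \eqref{eq:env}.

\begin{lemma}\label{le:minmax}
Let $(\alpha,\beta)$ and $(\alpha+\hat\alpha,\beta+\hat\beta)$ be monotone pairs, with values $U$ and $\tilde U$. In points 1 and 2, suppose that there is $p_0\in\BV([0,L];I)$ with
\begin{equation}\label{eq:signbeta}
\beta(p,z)\,\big(p-p_0(z)\big)>0\qquad\text{for a.e.\ $z$ and all }p\ne p_0(z),
\end{equation}
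and set $K=2|I|+\tv(p_0)$.
\begin{enumerate}
\item $\tv(p^\eps)\le K$. Moreover $\dot U(t)=\alpha(p(t),t)$ a.e., for some $p$ with $\tv(p)\le K$.
\item $\tv(\tilde U-U)\le(3+K)\big(\|\hat\alpha\|+\|\hat\beta\|\big)$.
\item If $\hat\alpha=0$ and $\hat\beta$ does not depend on $p$, then $\tv(\tilde U-U)\le\|\hat\beta\|_{\Lu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $F(t,z)=\max_p\{J-\eps p^2\}$, with maximizer $P(t,z)$. Since $\alpha$ and $\beta$ are nondecreasing in $p$, the continuous function $P$ is nondecreasing in $t$ and nonincreasing in $z$. By the envelope rule, $\partial_tF=\alpha(P,t)$ and $\partial_zF=-\beta(P,z)$ a.e.\ on each coordinate line. So $F(t_2,\cdot)-F(t_1,\cdot)$ is nonincreasing for $t_1<t_2$. It follows that $z^\eps$ is nondecreasing, for every monotone pair.

\textbf{Point 1.} Extend $p_0$ by $\min I$ to $z<0$ and by $\max I$ to $z>L$. We claim that
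\[
p_0(z^\eps(t)-)\le p^\eps(t)\le p_0(z^\eps(t)+).
\]
If the second inequality failed, then by \eqref{eq:signbeta} $F(t,\cdot)$ would be strictly decreasing just to the right of $z^\eps(t)$. If the first failed, it would be strictly increasing just to the left. Both contradict minimality.

Moreover $p^\eps$ is nondecreasing on every interval where $z^\eps$ is constant. Thus $(z^\eps,p^\eps)$ moves monotonically along the graph of $p_0$, completed by vertical segments at the jumps. Hence $\tv(p^\eps)\le K$. By \eqref{eq:env}, $\dot U^\eps=\alpha(p^\eps,t)$, and Helly's theorem allows us to let $\eps\to0$.

\textbf{Points 2 and 3.} The pairs $(\alpha+\theta\hat\alpha,\beta+\theta\hat\beta)$, $\theta\in[0,1]$, are monotone. By \eqref{eq:env},
\begin{equation}\label{eq:homotopy}
\tilde U^\eps(t)-U^\eps(t)=\int_0^1\Big[\int_0^t\hat\alpha\big(p^\eps_\theta(t),\cdot\big)-\int_0^{z^\eps_\theta(t)}\hat\beta\big(p^\eps_\theta(t),\cdot\big)\Big]d\theta .
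\end{equation}
In point 3 the bracket has variation at most $\|\hat\beta\|_{\Lu}$ in $t$, because $z^\eps_\theta$ is monotone. We conclude by the lower semicontinuity of the variation as $\eps\to0$.

For point 2, replace $\hat\beta(p,z)$ by $\hat\beta(p,z)-\hat\beta(p_0(z),z)$. By point 3, this changes $\tilde U$ by a function of variation at most $\|\hat\beta\|$. After the replacement, $\beta+\hat\beta$ is nondecreasing in $p$ and agrees with $\beta$ at $p=p_0(z)$. So it satisfies \eqref{eq:signbeta} with a weak inequality, and $\beta+\theta\hat\beta$ satisfies \eqref{eq:signbeta} for $\theta<1$. By point 1, $\tv(p^\eps_\theta)\le K$. In terms of the original $\hat\beta$, the bracket in \eqref{eq:homotopy} then has variation at most $(2+K)(\|\hat\alpha\|+\|\hat\beta\|)$. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
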